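\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\comp}{comp}

\title{\Large A Short Proof of the Approximation Scheme for Minimum $k$-cut\\ in Planar and Minor-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-cut problem is to break a connected edge-weighted graph into $k$ components by deleting edges of least total weight. Bateni, Farhadi, and Hajiaghayi showed that a greedy algorithm is a polynomial-time approximation scheme for this problem in planar and minor-free graphs. We give a short proof of their theorem, consisting of one averaging argument and one induction. The proof still works when the greedy steps are computed approximately. It therefore also gives a randomized scheme with running time $f(H,\epsilon)\,n^{O(1)}$ in $H$-minor-free graphs.
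\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-cut problem} consists of a connected undirected graph on $n$ vertices, nonnegative edge weights, and a positive integer $k\le n$. A solution is a set of edges whose deletion leaves $k$ components, and we seek the lightest one. The case $k=2$ is the ordinary minimum cut problem.

Goldschmidt and Hochbaum~\cite{GH} showed that the problem is polynomial for each fixed $k$ and \textsf{NP}-hard in general. Thorup~\cite{Thorup} gave a deterministic $n^{O(k)}$-time algorithm, and the exponent has since been lowered~\cite{GHLL,Vaughn}.

For unrestricted $k$, Saran and Vazirani~\cite{SV} obtained the approximation ratio $2-2/k$. Manurangsi~\cite{Man} showed that no constant ratio below $2$ is achievable in general graphs under the Small Set Expansion Hypothesis. Bateni, Farhadi, and Hajiaghayi~\cite{BFH} proved that this barrier disappears once a minor is excluded: the problem then has a polynomial-time approximation scheme (\textsf{PTAS}).

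In this paper we give a simpler proof of their theorem. Planar graphs are covered by taking $H=K_5$.

\begin{theorem}[\cite{BFH}]\label{thm:main}
For every fixed graph $H$ and every fixed $\epsilon>0$, the $k$-cut problem in edge-weighted $H$-minor-free graphs, with $k$ part of the input, has a deterministic polynomial-time $(1+\epsilon)$-approximation algorithm.
\end{theorem}

The proof is in Section~\ref{sec:ptas}. It uses two outside results, both also used in~\cite{BFH}: the separator theorem, and an exact algorithm for a fixed number of components. In Section~\ref{sec:eptas} we replace the latter by the approximation algorithm of Lokshtanov, Saurabh, and Surianarayanan~\cite{LSS}. This gives the following consequence, which we have not seen stated before.

\begin{theorem}\label{thm:eptas}
For $0<\epsilon\le1$, a randomized algorithm finds a $(1+\epsilon)$-approximate $k$-cut of an $H$-minor-free graph, with probability at least $1-1/n$, in time $2^{O(h\log h)}n^{O(1)}$. Here $h=O(|V(H)|^3/\epsilon^3)$, and the exponent of $n$ is an absolute constant.
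\end{theorem}

Up to its thresholds, the algorithm we analyze is that of~\cite{BFH}. Call a set of edges a \emph{split}. Its \emph{gain} is the number of components that its deletion adds, and its \emph{density} is its weight per unit of gain. The algorithm keeps deleting a split of least density among those of bounded gain, and reaches exactly $k$ components with one larger, optimal step.

The original analysis has three parts (we use the numbering of the arXiv version). First, separators give a low-density split whose gain is bounded but cannot be prescribed (Theorem~4.2). Second, a composition theorem for ``sparse'' splits is proved by peeling off the first step, distinguishing cases, and bounding an auxiliary linear function at both ends of an interval (Theorem~3.7). Third, the last step needs a split of prescribed gain. This is built by running a second greedy process inside the analysis, applying the composition theorem again, and adding the missing components one at a time while tracking the density (Lemmas~3.3 and~4.4 and Claim~3.4).

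We replace these parts by two observations.
\begin{itemize}
\item \emph{A random arc has a prescribed size.} Contract the components left by a given split, break the resulting graph into small pieces, and lay the pieces around a circle. Isolating the vertices of a random arc is cheap. This single bound serves both the greedy steps and the last step, so the third part above is not needed.
\item \emph{Induct at the most expensive step.} Give each new component a price, namely the density of the step that created it. The edges of the optimum that are still present just before the most expensive step can pay the highest price for all the components they account for. The edges already deleted form a split of smaller gain, and pay for the rest by induction. This replaces the composition theorem and the notion of sparsity.
\end{itemize}

\subsection{Related Works}

The closest work is~\cite{BFH}, and we know of no other proof of Theorem~\ref{thm:main}. Besides the algorithm, we take from it the idea of applying separators to the contracted optimum. Dividing the optimum into deleted and surviving edges, with the inequality of Lemma~\ref{lem:super}, also occurs in its composition theorem. That paper separately shows that very small greedy steps already beat the ratio $2$, a result we do not revisit. Greedy splitting in general graphs is analyzed in~\cite{SV} and by Xiao, Cai, and Yao~\cite{XCY}.

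Deleting splits of least density with no bound on their gain leads to the principal sequence of partitions, which underlies another family of $2$-approximations~\cite{NRP,Barahona,RS,CQX}. Those analyses, like ours, exploit the supermodularity of the number of components. The corresponding problem for matroids is studied in~\cite{JV,CXZ}.

Our remaining devices are classical. Unit prices come from the analysis of greedy set cover~\cite{Chvatal}. Breaking a graph into bounded pieces by repeated separation is due to Lipton and Tarjan~\cite{LT}; see also Frederickson~\cite{Fred}. Averaging over the positions of an arc is in the spirit of the shifting technique~\cite{Baker,HM}.

\section{Preliminaries}

We write $G=(V,E;w)$ for the connected input graph, $w(S)$ for the total weight of $S\subseteq E$, and $\OPT$ for the weight of a minimum $k$-cut. A graph is \emph{$H$-minor-free} if no sequence of deletions and edge contractions turns it into $H$. Such a graph also excludes the complete graph on $|V(H)|$ vertices.

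Let $F$ be a weighted graph, possibly disconnected, with $\comp(F)$ components. A \emph{split} of $F$ is any set $S\subseteq E(F)$. Its \emph{gain} and, when the gain is positive, its \emph{density} are
\[
g_F(S)=\comp(F-S)-\comp(F),\qquad \dens_F(S)=\frac{w(S)}{g_F(S)}\,.
\]
A split of gain $r$ is an $(r+1)$-way split in the language of~\cite{BFH}. We abbreviate $g_G$ to $g$, and write $\mu_r(F)$ for the least weight of a split of gain $r$. Thus $\OPT=\mu_{k-1}(G)$.

Deleting one edge adds one component if the edge is a bridge, and none otherwise. So a split $S$ of gain at least $r$ can be trimmed to a subset of gain exactly $r$, and in particular $\mu_r(F)\le w(S)$. The same fact gives the familiar supermodularity of the gain.

\begin{lemma}\label{lem:super}
For all $S,C\subseteq E$ we have $g_{G-C}(S\setminus C)\ge g(S)-g(S\cap C)$.
\end{lemma}
\begin{proof}
Delete the edges of $S\setminus C$ one by one, in the same order, from $G-(S\cap C)$ and from its subgraph $G-C$. In the first graph, exactly $g(S)-g(S\cap C)$ of them are bridges when deleted. Each of these is at that moment also a bridge in the second graph.
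\end{proof}

The next lemma is a routine reduction to the exact $k$-cut algorithm. Its proof is in the appendix.

\begin{lemma}\label{lem:compute}
If $F$ has $n$ vertices and $1\le r\le n-\comp(F)$, a split of gain $r$ and weight $\mu_r(F)$ can be found deterministically in time $n^{O(r)}$.
\end{lemma}

\section{Polynomial Time Approximation Scheme}\label{sec:ptas}

In this section we prove Theorem~\ref{thm:main}. We may assume $0<\epsilon\le 1$. Fix the constants
\[
c=|V(H)|^{3/2},\qquad \delta=\epsilon/3,\qquad b=\lceil(6c/\delta)^2\rceil,\qquad h=\lceil b/\delta\rceil\,.
\]
Then $(1+\delta)/(1-\delta)\le1+\epsilon$ and $h=O(|V(H)|^3/\epsilon^3)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A connected $H$-minor-free graph $G$, a positive integer $k\le n$, and $\epsilon\in(0,1]$}
$C\leftarrow\emptyset$\;
\While{$k-\comp(G-C)\ge 2h$}{
  Find a split $D$ of $G-C$ of least density among those with gain in $\{1,\dots,h\}$\;
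  $C\leftarrow C\cup D$\;
}
Find a split $D$ of $G-C$ of least weight among those with gain $k-\comp(G-C)$\;
\Return{$C\cup D$}
\caption{Greedy Splitting in Minor-free Graphs}\label{alg:ptas}
\end{algorithm}

By Lemma~\ref{lem:compute}, Algorithm~\ref{alg:ptas} returns a $k$-cut in time $n^{O(h)}$. If the loop is never entered, this cut is optimal. We therefore assume that the loop is entered. Each iteration adds at most $h$ components, so the last step, which follows the loop, has gain at least $h$ and less than $2h$.

We first show that every step has low density. The excluded minor is used only through the separator theorem.

\begin{theorem}[Alon, Seymour, and Thomas~\cite{AST}]\label{thm:sep}
Every $K_t$-minor-free graph on $s$ vertices has a set of at most $t^{3/2}\sqrt s$ vertices whose deletion leaves no component with more than $2s/3$ vertices.
\end{theorem}

We need the following standard consequence~\cite{LT,Fred}.

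\begin{lemma}\label{lem:pieces}
From any $H$-minor-free graph on $m$ vertices one can delete at most $\delta m$ vertices so that every remaining component has at most $b$ vertices.
\end{lemma}
\begin{proof}
While some component has $s>b$ vertices, delete the separator given by Theorem~\ref{thm:sep}, and pay for it by charging $c/\sqrt s$ to each of these $s$ vertices. The successive components in which a given vertex is charged shrink by a factor of at least $3/2$, and all have more than $b$ vertices. So its total charge is at most $(c/\sqrt b)\sum_{i\ge0}(2/3)^{i/2}\le 6c/\sqrt b\le\delta$.
\end{proof}

Our first observation is that a split can be scaled down to any gain $r\ge h$ with almost no increase in density.

\begin{theorem}\label{thm:arc}
Let $F$ be an $H$-minor-free graph and $S$ a split of $F$ with gain $m$. For every integer $r$ with $h\le r\le m$,
\[
\frac{\mu_r(F)}{r}\le(1+\epsilon)\,\frac{w(S)}{m}\,.
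\]
\end{theorem}
\begin{proof}
In $F$, contract each component of $F-S$ to a vertex, discarding loops and keeping parallel edges. The resulting graph $Q$ is $H$-minor-free, and all its edges belong to $S$. It has $\comp(F)$ components and $\comp(F)+m$ vertices. Choose a root in each component, which leaves $m$ non-roots.

For a set $U$ of non-roots, let $E_U$ be the set of edges of $Q$ with at least one end in $U$. Deleting $E_U$ isolates every vertex of $U$, and the roots still lie in distinct components. Hence $g_F(E_U)\ge|U|$.

Apply Lemma~\ref{lem:pieces} to $Q$ with its roots removed. We get a set $Y$ of $N\ge(1-\delta)m$ non-roots such that each component of $Q[Y]$, called a \emph{piece}, has at most $b$ vertices. We claim that
\begin{equation}\label{eq:arc}
\mu_r(F)\le\frac{r+b}{N}\,w(S)\,.
\end{equation}
If $r\ge N$, this holds because $\mu_r(F)\le w(S)$. Otherwise, place $Y$ around a circle so that each piece is consecutive, and let $U$ be chosen uniformly from the $N$ arcs of $r$ consecutive vertices. For any edge of $Q$, its ends in $Y$ (if any) lie in a single piece, and fewer than $r+b$ arcs meet that piece. So the edge belongs to $E_U$ with probability at most $(r+b)/N$. Since $\mu_r(F)\le w(E_U)$ for every arc $U$, taking expectations proves~\eqref{eq:arc}.

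Finally $b\le\delta h\le\delta r$, so
\[
\frac{r+b}{N}\le\frac{(1+\delta)\,r}{(1-\delta)\,m}\le(1+\epsilon)\,\frac rm\,.\qedhere
\]
\end{proof}

The rest of the analysis uses only the following property of the steps.

\begin{definition}[Cheap run]\label{def:cheap}
A \emph{run} is a chain $\emptyset=C_0\subset C_1\subset\dots\subset C_\ell\subseteq E$ with $0=g(C_0)<g(C_1)<\dots<g(C_\ell)=k-1$. Its $i$th step deletes $D_i=C_i\setminus C_{i-1}$ from $G_i=G-C_{i-1}$. The run is \emph{$\alpha$-cheap} if
\[
\dens_{G_i}(D_i)\le\alpha\,\dens_{G_i}(T)
\]
for every $i$ and every split $T$ of $G_i$ with positive gain, except that for $i=\ell$ this is required only when the gain of $T$ is at least that of $D_\ell$.
\end{definition}

\begin{claim}\label{claim:cheap}
The run of Algorithm~\ref{alg:ptas} is $(1+\epsilon)$-cheap.
\end{claim}
\begin{proof}
Consider a step of the loop. If $T$ has gain at most $h$, then $T$ is itself a candidate for that step. Otherwise Theorem~\ref{thm:arc} with $r=h$ supplies a candidate of density at most $(1+\epsilon)\dens_{G_i}(T)$. For the last step, apply Theorem~\ref{thm:arc} with $r$ equal to the gain of $D_\ell$, which is at least $h$.
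\end{proof}

Our second observation is that nothing further is lost when the steps are added up. This holds in every connected graph.

\begin{theorem}\label{thm:price}
Every $\alpha$-cheap run satisfies $w(C_\ell)\le\alpha\,\OPT$.
\end{theorem}
\begin{proof}
Define prices $p_1,\dots,p_{k-1}$ by setting $p_j=\dens_{G_i}(D_i)$ whenever $g(C_{i-1})<j\le g(C_i)$. The prices set by step $i$ sum to $w(D_i)$, so all prices together sum to $w(C_\ell)$. We show that every $S\subseteq E$ whose gain $s=g(S)$ satisfies $s\le g(C_{\ell-1})$ or $s=k-1$ has
\begin{equation}\label{eq:price}
p_1+\dots+p_s\le\alpha\,w(S)\,.
\end{equation}
Taking $S$ to be a minimum $k$-cut then proves the theorem.

We use induction on $s$, the case $s=0$ being trivial. Let $p_j$ be the largest of $p_1,\dots,p_s$, let $i$ be the step that set it, and put $C=C_{i-1}$ and $q=g(S\cap C)$. Then $q\le g(C)<j\le s$, and also $q\le g(C_{\ell-1})$. So the induction hypothesis applies to $S\cap C$ and gives
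\[
p_1+\dots+p_q\le\alpha\,w(S\cap C)\,.
\]
By Lemma~\ref{lem:super}, the split $T=S\setminus C$ has gain at least $s-q>0$ in $G_i$. If $i=\ell$, then $s>g(C_{\ell-1})$ forces $s=k-1$, so $s-q\ge k-1-g(C)$, which is the gain of $D_\ell$. Thus Definition~\ref{def:cheap} applies to $T$ in every case, and $p_j\le\alpha\,w(T)/(s-q)$. By the choice of $j$,
\[
p_{q+1}+\dots+p_s\le(s-q)\,p_j\le\alpha\,w(S\setminus C)\,.
\]
Adding the last two displayed inequalities gives~\eqref{eq:price}.
\end{proof}

By Claim~\ref{claim:cheap} and Theorem~\ref{thm:price}, Algorithm~\ref{alg:ptas} returns a $k$-cut of weight at most $(1+\epsilon)\OPT$. This proves Theorem~\ref{thm:main}.

\section{Efficient Polynomial Time Approximation Scheme}\label{sec:eptas}

Theorem~\ref{thm:price} does not require any step to be optimal. In this section we use that freedom to remove $H$ and $\epsilon$ from the exponent of $n$. The \emph{weight} of a vertex partition is the total weight of the edges joining different parts.

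\begin{theorem}[Lokshtanov, Saurabh, and Surianarayanan~\cite{LSS}]\label{thm:lss}
Given an $n$-vertex graph with nonnegative rational edge weights, an integer $2\le s\le n$, and $\epsilon\in(0,1]$, a randomized algorithm outputs a partition of the vertices into $s$ nonempty parts in time $(s/\epsilon)^{O(s)}n^{O(1)}$. With high probability, its weight is at most $1+\epsilon$ times the minimum over all such partitions.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Combine Theorem~\ref{thm:lss} with the reduction in the appendix, and keep the best of $O(\log n)$ independent trials. Given $F$ and $r$, this subroutine always returns a split of gain exactly $r$. With probability at least $1-n^{-3}$, its weight is at most $(1+\epsilon)\mu_r(F)$.

Run Algorithm~\ref{alg:ptas} with this subroutine. In each iteration, call it for $r=1,\dots,h$ and take the answer of least density; for the last step, call it once. The loop is entered only if $h<n$, so there are at most $n^2$ calls. With probability at least $1-1/n$ they all succeed, and we assume that they do.

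If the loop is not entered, the output has weight at most $(1+\epsilon)\OPT$. Otherwise, each step has density at most $1+\epsilon$ times that of an exact step in the same graph. The proof of Claim~\ref{claim:cheap} then shows that the run is $(1+\epsilon)^2$-cheap, and Theorem~\ref{thm:price} bounds its weight by $(1+\epsilon)^2\,\OPT$.

Every call has $r<2h$, and $1/\epsilon\le h$, so the total time is $2^{O(h\log h)}n^{O(1)}$. Running the algorithm with $\epsilon/3$ in place of $\epsilon$ completes the proof.
\end{proof}

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Choose one vertex in each component of $F$ and merge the chosen vertices into one. The resulting graph $F'$ is connected and has at least $r+1$ vertices. It has the same edges as $F$ and the same cycles, viewed as edge sets. Since a bridge is an edge on no cycle, every split has the same gain in $F'$ as in $F$.

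A split of gain $r$ contains all edges between the $r+1$ components that it leaves in $F'$. So some partition of $V(F')$ into $r+1$ nonempty parts has at most $\mu_r(F)$ weight on the edges between parts. Conversely, the edges between the parts of any such partition have gain at least $r$, and can be trimmed to gain exactly $r$. Thus a partition within a factor $\beta$ of the lightest one yields a split of gain $r$ and weight at most $\beta\mu_r(F)$.

Thorup's algorithm~\cite{Thorup} finds a lightest partition of an edge-weighted graph into $r+1$ nonempty parts deterministically in time $n^{O(r)}$, which gives $\beta=1$.
\end{proof}

\end{document}
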